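\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\eind}{\stackrel{d}{=}}
\newcommand{\K}{\mathcal K}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\PRM}{\mathrm{PRM}}
\newcommand{\vep}{\varepsilon}
\newcommand{\td}{\widetilde d}

\title{Limits of strongly mixing renewal processes\\ and fragmentations of the Pitman--Yor distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all limit laws for the age and the steps of a renewal process whose steps are stationary, strongly mixing and regularly varying with index $\alpha\in(0,1)$. Nothing is assumed about the clustering of extremes. The limits are exactly the laws obtained by splitting the intervals of the $\alpha$--stable partition by independent copies of one random closed set. For a positive extremal index we give necessary and sufficient conditions for the renewal set to converge, and for the limit to be of Pitman--Yor type. The second criterion holds for all sequences after removing a set of times of logarithmic density zero, and this exception cannot be avoided.
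\end{abstract}

\section{Introduction}

When the steps of a renewal process have a sufficiently heavy tail, a few of them fill most of a long time interval $[0,t]$. We ask which random partitions can arise in this way if the steps are weakly dependent. Throughout, $(Y_n)$ is a stationary strongly mixing sequence of nonnegative random variables, distributed as $Y$, with $P(Y>0)>0$. We write $S_n=Y_1+\dots+Y_n$, $S_0=0$ and $Y_n^*=\max_{i\le n}Y_i$. By ergodicity, $S_n\to\infty$ a.s. With $\tau(t)=\inf\{k:S_k>t\}$, put
\[
A^{(t)}=\frac{t-S_{\tau(t)-1}}{t}\,,\qquad
M_t=\delta_{A^{(t)}}+\sum_{i<\tau(t)}\delta_{Y_i/t}\,.
\]
Thus $A^{(t)}$ is the scaled age. We view $M_t$ as a point process on $(0,\infty]$, with the vague topology.

The steps are regularly varying with index $\alpha\in(0,1)$ if for some sequence $(d_n)$
\begin{equation}\label{RV}
nP(Y>d_nx)\to\mu(x,\infty):=x^{-\alpha}\,,\qquad x>0\,.
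\end{equation}
In that case we put $\td(t)=1/P(Y>t)$. The sequence has extremal index $\theta$ if $P(Y_n^*\le d_nx)\to\exp(-\theta x^{-\alpha})$ for all $x>0$.

For iid steps, the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT} says that \eqref{RV} is equivalent to the convergence of $A^{(t)}$ to the generalized arcsine law, which has density
\begin{equation}\label{arcsine}
\frac{\sin\pi\alpha}{\pi}\,a^{-\alpha}(1-a)^{\alpha-1}\,,\qquad 0<a<1\,.
\end{equation}
Our starting point is the following extension of its direct half. Here $M^{(\alpha)}$ is the Pitman--Yor point process \cite{PY92,PY97}, recalled in Section~\ref{sec2}.

\begin{theorem}[Basrak \cite{B15}]\label{thmB}
If \eqref{RV} holds and the extremal index equals $1$, then $M_t\cid M^{(\alpha)}$, jointly with the convergence of $A^{(t)}$ to the law \eqref{arcsine}.
\end{theorem}

The proof in \cite{B15} rests on the $J_1$ convergence of the partial sums. Tyran-Kami\'nska \cite{TK} characterized that convergence under strong mixing, and Sera \cite{Sera} used her work to obtain functional arcsine laws for intermittent maps. For arcsine laws in infinite ergodic theory see also Thaler and Zweim\"uller \cite{TZ}. Sequences with clustered extremes were treated by Davis and Hsing \cite{DH} and, retaining the order within clusters, by Basrak, Planini\'c and Soulier \cite{BPS}. These two papers assume joint regular variation, and their explicit cluster limits use an anticlustering condition. In that setting a limit for $M_t$ follows readily from \cite{BPS}, see Remark~\ref{remBPS}. For iid steps, Kevei \cite{Kevei} recently settled a different converse problem, which concerns the renewal function.

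We remove the assumption on the extremal index from Theorem~\ref{thmB}, and we use neither joint regular variation nor anticlustering.
\begin{itemize}
\item Every limit of $A^{(t)}$, of $M_t$, or of the whole scaled renewal set comes from the $\alpha$--stable regenerative set with its gaps filled by scaled iid copies of a random set $Q$. Every $Q$ occurs (Theorem~\ref{thm1}). The law of the age is explicit.
\item If $\theta>0$, the renewal set converges if and only if the clusters do (Theorem~\ref{thm2}).
\item If $\theta>0$, the Pitman--Yor limit holds if and only if $EA^{(t)}\to1-\alpha$, and if and only if the large steps form a Poisson process in the limit. With no assumption on the extremal index, there is an analogous criterion for convergence in logarithmic density (Theorem~\ref{thm3}).
\item If the maxima behave as in the iid case, the converse half of the Dynkin--Lamperti theorem holds too (Corollary~\ref{cor}).
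\end{itemize}
To our knowledge these statements are new. The first is in the spirit of the classification of limits under mixing for sums, by Ibragimov \cite{Ib}, and for point processes, by Mori \cite{Mori} and Hsing \cite{Hsing}. The difficulty here is that the renewal set does not record the number of steps. It can converge while the partial sums and the clusters do not, see Example~\ref{ex3}. One question is left open: we give no criterion for the existence of a limit when the extremal index is zero or does not exist.

Section~\ref{sec2} introduces the limiting sets and describes all subsequential limits. The main theorems are in Section~\ref{sec3}. The Appendix contains two technical proofs and the constructions showing that the results are sharp.

\section{Clusters and fragmented Pitman--Yor distribution}\label{sec2}

Let $\K$ be the family of compact subsets of $[0,\infty]$ which contain $0$. It is a compact metric space under the Hausdorff distance $d_H$ induced by $|e^{-x}-e^{-y}|$. For $K\in\K$ let $\ell(K)=\max K$. The components of $[0,\ell(K)]\setminus K$ are the \emph{gaps} of $K$. Let $m(K)$ be the length of the longest gap, and $\nu_x(K)$ the number of gaps longer than $x$. The function $\nu_x$ is lower semicontinuous. Both $m$ and the point measure of the gap lengths are continuous on $\{\ell<\infty\}$.

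The concatenation $K\oplus L=K\cup(\ell(K)+L)$ is associative, and
\begin{equation}\label{dH}
\begin{split}
d_H(K\oplus L,K'\oplus L')&\le d_H(K,K')+d_H(L,L')\,,\\
d_H(K,K\oplus L)&\le e^{-\ell(K)}(1-e^{-\ell(L)})\,.
\end{split}
\end{equation}
An infinite concatenation is the closure of the union of the finite ones. For $x>0$ put
\[
K\wedge x=\{\min(y,x):y\in K\}\,,\qquad g_x(K)=\max(K\cap[0,x])\,,\qquad a_x(K)=x-g_x(K)\,,
\]
and let $V_x(K)$ be the point measure of the gap lengths of $K\wedge x$. The renewal sets are $R_n=\{S_0,\dots,S_n\}$ and $R=\{S_0,S_1,\dots\}\cup\{\infty\}$. In this notation
\[
A^{(t)}=a_1(R/t)\,,\qquad M_t=V_1(R/t)\,.
\]
The maps $K\mapsto K\wedge x$ and $V_x$ are continuous. The map $a_x$ is continuous at $K$ unless $x$ is the right endpoint of a gap. For a random set, this has positive probability for at most countably many $x$. Hence it has probability zero for every $x$ if the law of the set is invariant under dilations.

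\medskip
Let $\rho$ be a finite nonzero measure on $\K$. Let $\kappa$ be its mass at the set $\{0\}$, and put $\Lambda(dK)=(1-e^{-\ell(K)})^{-1}\rho(dK)$ on $\{\ell>0\}$. Take a Poisson random measure $\sum_i\delta_{(T_i,K_i)}\sim\PRM(\Leb\times\Lambda)$. Then
\[
\sigma(s)=\kappa s+\sum_{T_i\le s}\ell(K_i)
\]
is a subordinator, possibly with a jump to $\infty$. Its Laplace exponent is
\[
\Phi(\lambda)=\kappa\lambda+\int(1-e^{-\lambda\ell})\,d\Lambda\,,\qquad\text{so that }\ \Phi(1)=\rho(\K)\,.
\]
We insert the cluster $K_i$ into the corresponding jump:
\[
X_\rho(s)=\overline{\sigma([0,s])}\cup\bigcup_{T_i\le s}\big(\sigma(T_i-)+K_i\big)\,,\qquad
Z_\rho=\overline{\bigcup_{s>0}X_\rho(s)}\,.
\]
The gaps of these sets are the translated gaps of the clusters. The set $Z_\rho$ is a concatenation of iid copies of $X_\rho(1)$, and its law does not change if $\rho$ is multiplied by a constant. We call $\rho$ \emph{simple} if $K=\{0,\ell(K)\}$ for $\Lambda$--a.e.\ $K$.

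A \emph{shape} is a random element $Q$ of $\{K\in\K:\ell(K)=1\}$. Define $\rho_{\alpha,Q}$ by taking $\kappa=0$ and
\[
\Lambda_{\alpha,Q}(\cdot)=\int_0^\infty P(yQ\in\cdot)\,\mu(dy)\,.
\]
We denote the corresponding sets by $X_{\alpha,Q}(s)$ and $Z_{\alpha,Q}$. The subordinator is now the stable subordinator $\sigma_\alpha$, with exponent $\Gamma(1-\alpha)\lambda^\alpha$, and the law of $Z_{\alpha,Q}$ is invariant under dilations. For the trivial shape $Q_0=\{0,1\}$ we obtain the stable regenerative set $Z_\alpha$, and $M^{(\alpha)}=V_1(Z_\alpha)$ is the Pitman--Yor point process. We write $\rho_*=\rho_{\alpha,Q_0}/\Gamma(1-\alpha)$, which is a probability measure.

The next lemma shows that clustering can only decrease the mean age. For simple $\rho$ it is the transform identity behind the classical arcsine law, cf.\ \cite[Chapter III]{Be}.

\begin{lemma}\label{lemAge}
For every $\rho$ and $\lambda>0$,
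\[
w_\rho(\lambda):=\lambda^2\int_0^\infty e^{-\lambda x}Eg_x(Z_\rho)\,dx\ \ge\ \frac{\lambda\Phi'(\lambda)}{\Phi(\lambda)}\,,
\]
with equality if and only if $\rho$ is simple. In particular, a simple probability measure $\rho$ with $w_\rho\equiv\alpha$ equals $\rho_*$.
\end{lemma}

\begin{proof}
Put $H(K)=\int_{(0,\infty)}e^{-\lambda x}\,dg_x(K)$, so that $w_\rho(\lambda)=\lambda EH(Z_\rho)$. On a jump interval $(\sigma(T_i-),\sigma(T_i)]$, the measure $dg_x(Z_\rho)$ is a translate of $dg_x(K_i)$. Its remaining part gives mass $\kappa s$ to $[0,\sigma(s)]$ as long as $\sigma(s)<\infty$. Hence
\[
H(Z_\rho)=\kappa\int_0^\infty e^{-\lambda\sigma(s)}ds+\sum_ie^{-\lambda\sigma(T_i-)}H(K_i)\,.
\]
By the compensation formula, $EH(Z_\rho)=(\kappa+\int H\,d\Lambda)/\Phi(\lambda)$. On the other hand, $\Phi'(\lambda)=\kappa+\int\ell e^{-\lambda\ell}d\Lambda$, where the integrand is zero if $\ell=\infty$.

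If $\ell(K)<\infty$, the measure $dg_x(K)$ has mass $\ell(K)$ and lives on $(0,\ell(K)]$. So $H\ge\ell e^{-\lambda\ell}$, with equality exactly when $K$ has no point in $(0,\ell(K))$. The same is clearly true if $\ell(K)=\infty$. This proves the first claim. In the last claim, $\lambda\Phi'/\Phi\equiv\alpha$ and $\Phi(1)=1$ give $\Phi(\lambda)=\lambda^\alpha$, and a simple $\rho$ is determined by $\Phi$.
\end{proof}

\begin{proposition}\label{propAge}
The age $A=a_1(Z_{\alpha,Q})$ has on $(0,1)$ the density
\begin{equation}\label{density}
\frac{\sin\pi\alpha}{\pi}\,\frac{a^{-\alpha}}{1-a}\;E\sum_{(u,v)}\big((1-a)v-u\big)_+^\alpha\,,
\end{equation}
where the sum runs over the gaps $(u,v)$ of $Q$. Any remaining mass is at $0$. Moreover, $EA\le1-\alpha$, with equality if and only if $Q=\{0,1\}$ a.s.
\end{proposition}

\begin{proof}
The potential density of $\sigma_\alpha$ is $\pi^{-1}\sin(\pi\alpha)z^{\alpha-1}$. Consider a jump of size $y$ from the level $z$. The gap $(u,v)$ of its shape produces the age $a>0$ if $z=1-a-yu$ and $y(v-u)>a$. By the compensation formula, the density of $A$ is
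\[
\frac{\sin\pi\alpha}{\pi}\,E\sum_{(u,v)}\int_{a/(v-u)}^\infty\mathbf 1_{\{yu<1-a\}}(1-a-yu)^{\alpha-1}\alpha y^{-\alpha-1}dy\,.
\]
Taking $(1-a)/y-u$ as the new variable gives \eqref{density}. By scaling, $w_{\rho_{\alpha,Q}}\equiv1-EA$, so the last claim follows from Lemma~\ref{lemAge}.
\end{proof}

The following two results are proved in the Appendix. Convergence of finite measures on $\K$ is weak convergence.

\begin{lemma}\label{lemArray}
For each $n$, let $K_{n,1},K_{n,2},\dots$ be iid in $\K$. Suppose that $k_n\to\infty$ and
\[
k_n(1-e^{-\ell(K)})P(K_{n,1}\in dK)\to\rho(dK)\ne0\,.
\]
Then $\bigoplus_{i\ge1}K_{n,i}\cid Z_\rho$. If $j_n/k_n\to s\in(0,\infty)$, then $\bigoplus_{i\le j_n}K_{n,i}\cid X_\rho(s)$.
\end{lemma}

In general $\td(t)$ is not the right order for the number of steps before time $t$. We use instead
\[
b(t)=\min\{n:Ee^{-S_n/t}\le e^{-1}\}\,.
\]
Since $E(1-e^{-S_n/t})\le nE(1-e^{-Y/t})$,
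\begin{equation}\label{blow}
b(t)\,E(1-e^{-Y/t})\ge1-e^{-1}\,.
\end{equation}

\begin{theorem}\label{thmBlock}
There are integers $r_t\to\infty$, $r_t=o(b(t))$, with the following properties. The measures
\[
\rho_t(dK)=\frac{b(t)}{r_t}(1-e^{-\ell(K)})P(R_{r_t}/t\in dK)
\]
have total mass tending to $1$. If $\rho_t\to\rho$ along a sequence $t\to\infty$, then along that sequence
\begin{gather}
R/t\cid Z_\rho\,,\qquad R_{n_t}/t\cid X_\rho(s)\quad\text{whenever } n_t/b(t)\to s\in(0,\infty)\,,\label{subseq}\\
b(ut)/b(t)\to1/\Phi(1/u)\,,\qquad u>0\,.\label{bratio}
\end{gather}
\end{theorem}

We fix such $r_t$, and call any $\rho$ as in the theorem a \emph{limit point}. Since $\K$ is compact, every sequence $t\to\infty$ has a subsequence along which $\rho_t$ converges. A positive extremal index lets us compare the two time scales.

\begin{lemma}\label{lemTheta}
Suppose that \eqref{RV} holds and the extremal index is $\theta>0$. Then $h(t)=\td(t)/b(t)$ is bounded away from $0$ and $\infty$ for large $t$. If $(\rho_t,h(t))\to(\rho,c)$ along a sequence, then $R_{\lfloor s\td(t)\rfloor}/t\cid X_{c\rho}(s)$ along it, and for all $\lambda,x,s>0$
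\begin{equation}\label{three}
c\Phi(\lambda)\le\Gamma(1-\alpha)\lambda^\alpha,\qquad
c\Lambda(m>x)=\theta x^{-\alpha},\qquad
E\nu_x(X_{c\rho}(s))\le sx^{-\alpha}.
\end{equation}
Consequently $\kappa=0$, $\Lambda(\ell=\infty)=0$ and $\theta\Gamma(1-\alpha)\le c\le\Gamma(1-\alpha)$. Finally, $c=\theta\Gamma(1-\alpha)$ if and only if $\rho=\rho_*$.
\end{lemma}

\begin{proof}
By Karamata's theorem, $\td(t)E(1-e^{-\lambda Y/t})\to\Gamma(1-\alpha)\lambda^\alpha$. So $h$ is bounded above by \eqref{blow}. For $n=\lfloor s\td(t)\rfloor$ we have $P(Y_n^*\le tx)\to\exp(-s\theta x^{-\alpha})$. As $S_n\ge Y_n^*$, this gives $b(t)\le s\td(t)$ for large $s$ and $t$.

The convergence to $X_{c\rho}(s)$ is \eqref{subseq}. Passing to the limit in $E(1-e^{-\lambda S_n/t})\le nE(1-e^{-\lambda Y/t})$, and then letting $s\downarrow0$, we obtain the first relation in \eqref{three}. It implies $\kappa=0$, $\Lambda(\ell=\infty)=0$ and $c\le\Gamma(1-\alpha)$. The second relation follows from $Y_n^*=m(R_n)$, and the third from the lower semicontinuity of $\nu_x$. Finally,
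\[
c=c\int(1-e^{-\ell})\,d\Lambda\ge c\int(1-e^{-m})\,d\Lambda=\theta\Gamma(1-\alpha)\,.
\]
Equality holds exactly when $\rho$ is simple, and then $\rho=\rho_*$ by the second relation.
\end{proof}

For $\theta=1$ the lemma gives $\rho_t\to\rho_*$, which already contains Theorem~\ref{thmB}.

\section{Main theorems}\label{sec3}

For the classification of limits we need only the following consequence of \eqref{RV}:
\begin{equation}\label{mom}
EY^\gamma<\infty\quad\text{for all }\gamma\in(0,\alpha)\,.
\end{equation}
By \eqref{blow} and the inequality $1-e^{-y}\le y^\gamma$, it implies
\begin{equation}\label{growth}
t^\gamma/b(t)\to0\quad\text{for all }\gamma\in(0,\alpha)\,.
\end{equation}

\begin{theorem}\label{thm1}
Let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] Assume \eqref{mom}. Suppose that one of $A^{(t)}$, $M_t$, $(A^{(t)},M_t)$, $R/t$ converges in distribution as $t\to\infty$. Then there is a shape $Q$ such that the limit is distributed as, respectively, $a_1(Z_{\alpha,Q})$, $V_1(Z_{\alpha,Q})$, the pair of these, or $Z_{\alpha,Q}$.
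\item[(b)] For every shape $Q$ there is a stationary strongly mixing sequence which satisfies \eqref{RV} and $R/t\cid Z_{\alpha,Q}$. For this sequence all four objects in (a) converge.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is proved in the Appendix. For (a), let $\pi$ be the relevant one of the maps $a_1$, $V_1$, $(a_1,V_1)$ and $F\mapsto F\wedge1$. Then $\pi(R/t)\cid\xi$, say. We say that a random set $F\ni\infty$ \emph{has type $\xi$} if $\pi(F/x)\eind\xi$ for all $x>0$. It suffices to find a set $Z_{\alpha,Q}$ of type $\xi$. In the fourth case this is because the laws of $F\wedge x$, $x>0$, determine the law of $F$.

\emph{Step 1: properties of the type.} The type is preserved by dilations and by mixtures of laws. We need two more facts.
\begin{enumerate}
\item[(T1)] If $F_n\cid F$ and $\pi(F_n/x)\cid\xi$ for all $x>0$, then $F$ has type $\xi$.
\item[(T2)] If $F$ has type $\xi$ and is independent of $K$, then the law of $\pi((K\oplus F)/x)$ depends only on $x$ and on the laws of $K$ and $\xi$.
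\end{enumerate}
In (T1), the continuous mapping theorem gives $\pi(F/x)\eind\xi$ for all but countably many $x$, and $x\mapsto\pi(F/x)$ is right continuous. In (T2), $\pi((K\oplus F)/x)$ is a function of $K$ if $\ell(K)\ge x$. Otherwise it is a function of $K$ and $\pi(F/(x-\ell(K)))$. By (T1), $Z_\rho$ has type $\xi$ for every limit point $\rho$.

\emph{Step 2: a limit point with moments.} Fix $0<\gamma<\gamma'<\alpha$. By \eqref{growth} we can choose $t_n\to\infty$ such that
\[
t^{\gamma'}/b(t)\le2\,t_n^{\gamma'}/b(t_n)\qquad\text{for all }t\ge t_n\,.
\]
Let $\rho$ be a limit point along $(t_n)$. By \eqref{bratio}, $\Phi(1/u)\le2u^{-\gamma'}$ for $u\ge1$. The set $K=X_\rho(1)$ satisfies $(1-e^{-1})P(\ell(K)>u)\le\Phi(1/u)$. Therefore
\[
0<E\ell(K)^\gamma<\infty\,.
\]

\emph{Step 3: averaging over scales.} Let $Z$ be a copy of $Z_\rho$ independent of $K$. Then $K\oplus Z\eind Z$, so both $yZ$ and $yK\oplus yZ$ have type $\xi$ for each $y>0$. By (T2), $yK\oplus F$ has type $\xi$ whenever $F$ has type $\xi$ and is independent of $K$.

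Let $K_i$ be copies of $K$, let $P(W_i>y)=y^{-\gamma}$ for $y\ge1$, and let all these variables and $Z$ be independent. By induction, $W_1K_1\oplus\dots\oplus W_nK_n\oplus Z$ has type $\xi$ for each $n$. By \eqref{dH} and (T1), so does
\[
F_\gamma=\bigoplus_{i\ge1}W_iK_i\,.
\]
Let $Q_\gamma$ have the law of $K/\ell(K)$ under the probability with density $\ell(K)^\gamma/E\ell(K)^\gamma$. For continuous $f$ on $\K$ we have, as in Breiman's lemma \cite{Br},
\begin{align}
\frac{t^\gamma}{E\ell(K)^\gamma}\,E\Big[f\Big(\frac{W_1K_1}t\Big)\big(1-e^{-W_1\ell(K_1)/t}\big)\Big]
&=\frac{1}{E\ell(K)^\gamma}\,E\int_{1/t}^\infty f(yK)(1-e^{-y\ell(K)})\gamma y^{-\gamma-1}dy\notag\\
&\to\int f\,d\rho_{\gamma,Q_\gamma}\label{breiman}
\end{align}
as $t\to\infty$. The limit follows by dominated convergence and the substitution $y\mapsto y/\ell(K)$.

\emph{Step 4: the passage to $\alpha$.} By compactness there are $\gamma_n\uparrow\alpha$ and a shape $Q$ with $Q_{\gamma_n}\cid Q$. The densities $(1-e^{-y})\gamma_ny^{-\gamma_n-1}$ converge in $L^1(0,\infty)$, so $\rho_{\gamma_n,Q_{\gamma_n}}\to\rho_{\alpha,Q}$. If $u_n\to\infty$ fast enough, the measures on the left of \eqref{breiman}, taken with $\gamma=\gamma_n$ and $t=u_n$, also converge to $\rho_{\alpha,Q}$. Lemma~\ref{lemArray} gives $F_{\gamma_n}/u_n\cid Z_{\alpha,Q}$. By (T1), $Z_{\alpha,Q}$ has type $\xi$.
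\end{proof}

\begin{remark}
By Proposition~\ref{propAge}, the possible limit laws of the age are exactly those in \eqref{density}, and the arcsine law is the unique one with the largest mean. The shape in (a) need not be a limit of actual clusters. For instance, iid steps with index $\beta\in(\alpha,1)$ satisfy \eqref{mom}, so $Z_\beta$ is of the form $Z_{\alpha,Q}$. This agrees with Pitman's fragmentation of one Poisson--Dirichlet law into another \cite{Pi99}. By (b), steps with tail index $\alpha$ can therefore have the limit $M^{(\beta)}$.
\end{remark}

A limit need not exist, see Example~\ref{ex2}. For a positive extremal index we can say exactly when the renewal set has one.

\begin{theorem}\label{thm2}
Suppose that \eqref{RV} holds and the extremal index is $\theta>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $R/t$ converges in distribution as $t\to\infty$.
\item[(ii)] $R_n/d_n$ converges in distribution as $n\to\infty$.
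\item[(iii)] There are a shape $Q$ and $c_Q>0$ such that, for every $x>0$,
\[
P(S_{r_t}>tx)\sim c_Q\,r_tP(Y>tx)\,,\qquad
P\big(R_{r_t}/S_{r_t}\in\cdot\mid S_{r_t}>tx\big)\to P(Q\in\cdot)\ \text{ weakly}.
\]
\end{enumerate}
In that case $c_Q=\theta/Em(Q)^\alpha$, $R_n/d_n\cid X_{\alpha,Q}(c_Q)$, and
\[
(R/t,A^{(t)},M_t)\cid\big(Z_{\alpha,Q},a_1(Z_{\alpha,Q}),V_1(Z_{\alpha,Q})\big)\,.
\]
Moreover, the law of $Z_{\alpha,Q}$ determines the law of $Q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemTheta}, limit points charge neither $\{\ell=0\}$ nor $\{\ell=\infty\}$. So (iii) is equivalent to
\begin{equation}\label{iii}
h(t)\rho_t\to c_Q\,\rho_{\alpha,Q}\,.
\end{equation}
This implies (i) and (ii) with the stated limits, since $\td(d_n)\sim n$. Under (ii), the law of $X_{c\rho}(1)$ is the same for all limit points $(\rho,c)$. Hence so is the law of $Z_\rho$, and (i) follows.

Assume (i). By Theorem~\ref{thm1} the limit is $Z_{\alpha,Q}$ for some $Q$. We prove \eqref{iii} for any such $Q$, with $c_Q=\theta/Em(Q)^\alpha$; this also gives uniqueness. Fix a limit point $(\rho,c)$. Let $X$, $Z$ and $\sigma$ be constructed from $c\rho$, so that $Z\eind Z_{\alpha,Q}$. We shall recover $\sigma$ from $Z$ by counting small gaps, as one does for local times \cite{Ki}.

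Put $J=E\sum_{(u,v)}(v-u)^\alpha$, the sum being over the gaps of $Q$. By \eqref{three}, $Z$ has gaps, so $J>0$. The process $\nu_1(X_{\alpha,Q}(s))$ is compound Poisson with mean $sJ$, and $\nu_\vep(X_{\alpha,Q}(s))\eind\nu_1(X_{\alpha,Q}(s\vep^{-\alpha}))$. By the law of large numbers,
\begin{equation}\label{count}
\vep^\alpha\nu_\vep(X_{\alpha,Q}(s))\to sJ\quad\text{in probability as }\vep\downarrow0\,.
\end{equation}
If $J=\infty$, then $\vep^\alpha\nu_\vep(Z_{\alpha,Q}\wedge1)\to\infty$ in probability. But $\nu_\vep(Z\wedge1)\le\nu_\vep(X(s))$ on $\{\sigma(s)>1\}$, so $\vep^\alpha\nu_\vep(Z\wedge1)$ is tight by \eqref{three}. Hence $J<\infty$.

Choose $\vep_j\downarrow0$ along which \eqref{count} holds a.s.\ for all rational $s$, and put
\[
L_x(F)=\lim_{j\to\infty}J^{-1}\vep_j^\alpha\,\nu_{\vep_j}(F\wedge x)\,.
\]
For $F=Z_{\alpha,Q}$, monotonicity shows that a.s.\ this limit exists for all $x$ and equals the continuous inverse of $\sigma_\alpha$. Thus $L_x(Z)$ also exists and is continuous in $x$. Now $X(s)=Z\wedge\sigma(s)$, and $\nu_\vep$ is additive under concatenation. It follows that
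\[
\eta(s)=L_{\sigma(s)}(Z)
\]
is a subordinator.

Let $U_x$ be the first time $T_i$ with $m(K_i)>x$. Let $U_x'$ be the value of $L(Z)$ at the left endpoint of the first gap of $Z$ longer than $x$. Then
\[
\eta(U_x-)\le U_x'\le\eta(U_x)\,.
\]
By \eqref{three}, $x^{-\alpha}U_x$ is exponential with rate $\theta$. Since $Z\eind Z_{\alpha,Q}$, the variable $x^{-\alpha}U_x'$ is exponential with rate $Em(Q)^\alpha$.

Almost surely, $\eta(s)/s$ tends to the drift of $\eta$ as $s\downarrow0$ \cite[Chapter III]{Be}, and to $E\eta(1)\le\infty$ as $s\to\infty$. So $U_x'/U_x$ tends to the drift as $x\downarrow0$, and to $E\eta(1)$ as $x\to\infty$. In view of the two exponential laws, both constants equal $c_Q$. A subordinator whose mean equals its drift has no jumps. Hence $\eta(s)=c_Qs$, and
\[
\sigma(s)=\inf\{x:L_x(Z)>c_Qs\}\,.
\]
The same formula expresses $\sigma_\alpha(c_Qs)$ through $Z_{\alpha,Q}$. Therefore the processes $X(\cdot)$ and $X_{\alpha,Q}(c_Q\,\cdot)$ have the same law. Their clusters then have the same intensity, that is, $c\rho=c_Q\rho_{\alpha,Q}$. This proves \eqref{iii}.
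\end{proof}

\begin{remark}\label{remBPS}
Suppose in addition that $(Y_n)$ is jointly regularly varying and satisfies the anticlustering and mixing assumptions of \cite[Theorem 3.6]{BPS}. By that theorem $\theta>0$, and the blocks of $(Y_i/d_n)_{i\le n}$, taken up to shifts, converge to a Poisson process $\sum_i\delta_{(T_i,P_i\mathbf q_i)}$. Here $\sum_i\delta_{(T_i,P_i)}\sim\PRM(\theta\Leb\times\mu)$, and the $\mathbf q_i$ are independent copies of a two-sided sequence $\mathbf q$ with maximum $1$.

Thus the ordered list of steps above $\vep d_n$ converges. By Karamata's theorem, the other steps contribute $O(\vep^{1-\alpha})$ in mean to $S_n/d_n$. So (ii) holds. The shape is the closed set of partial sums of $\mathbf q/\|\mathbf q\|_1$, under the law biased by $\|\mathbf q\|_1^\alpha$. For example, let $Y_n=\zeta_n+\zeta_{n-1}$ with nonnegative iid $\zeta_n$ of index $\alpha$. Then $Q=\{0,\frac12,1\}$, and the limiting age has density
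\[
\frac{\sin\pi\alpha}{2^\alpha\pi}\,\frac{(1-a)^\alpha+(1-2a)_+^\alpha}{a^\alpha(1-a)}\,.
\]
\end{remark}

We turn to the Pitman--Yor limit. A statement about $t\to\infty$ holds \emph{in logarithmic density} if it holds along a measurable set $G$ with $(\log T)^{-1}\int_{G\cap[1,T]}dt/t\to1$. By the Koopman--von Neumann lemma, a bounded measurable $f\ge0$ tends to zero in this sense if and only if its logarithmic means $(\log T)^{-1}\int_1^Tf(t)\,dt/t$ tend to zero.

\begin{theorem}\label{thm3}
Let $\alpha\in(0,1)$, and consider the following statements as $t\to\infty$.
\begin{enumerate}
\item[(i)] $R/t\cid Z_\alpha$.
\item[(ii)] $M_t\cid M^{(\alpha)}$.
\item[(iii)] $A^{(t)}$ converges in distribution to the law \eqref{arcsine}.
\item[(iv)] $EA^{(t)}\to1-\alpha$.
\item[(v)] For some integers $n(t)$, $S_{n(t)}/t\cid\sigma_\alpha(1)$ and $P(Y^*_{n(t)}\le tx)\to\exp(-x^{-\alpha})$ for all $x>0$.
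\end{enumerate}
(a) If \eqref{RV} holds and the extremal index is $\theta>0$, then (i)--(v) are equivalent. They are also equivalent to
\begin{equation}\label{Poisson}
\sum_{i\ge1}\delta_{(i/\td(t),\,Y_i/t)}\cid\PRM(\theta\Leb\times\mu)\,.
\end{equation}
(b) Under \eqref{mom} alone, if one of (i)--(v) holds in logarithmic density, then all of them do.
\end{theorem}

\begin{proof}
\emph{Step 1: along any unbounded set of times, (v) is equivalent to $\rho_t\to\rho_*$.} Suppose that $\rho_t\to\rho_*$ and $n(t)\sim\Gamma(1-\alpha)b(t)$. By \eqref{subseq}, (i) holds and $R_{\lfloor sn(t)\rfloor}/t\cid X_{\alpha,Q_0}(s)$. This gives (v).

It also gives Poisson convergence. By stationarity, the steps $Y_i/t$ with $s<i/n(t)\le s'$ converge to $\PRM((s'-s)\mu)$. By strong mixing, the steps from time intervals at a positive distance are asymptotically independent. Hence
\begin{equation}\label{Poisson2}
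\sum_{i\ge1}\delta_{(i/n(t),\,Y_i/t)}\cid\PRM(\Leb\times\mu)\,.
\end{equation}

Conversely, assume (v) and let $\rho$ be a limit point. Along the corresponding sequence, $Ee^{-S_{\lfloor sb(t)\rfloor}/t}\to e^{-s}$ for every $s>0$. By monotonicity, $n(t)/b(t)\to\Gamma(1-\alpha)$. Now \eqref{subseq} and (v) yield $\Phi(\lambda)=\lambda^\alpha$ and
\[
\Lambda(\ell>x)=x^{-\alpha}/\Gamma(1-\alpha)=\Lambda(m>x)\,,\qquad x>0\,.
\]
As $m\le\ell$, the measure $\rho$ is simple, and $\rho=\rho_*$.

\emph{Step 2: reduction to a single moment.} Clearly (i) implies (ii) and (iii), and (iii) implies (iv). For a set $F\ni\infty$, integration over each gap gives
\begin{equation}\label{squares}
\int y^2\,V_x(F)(dy)=2\int_0^xa_u(F)\,du\,.
\end{equation}
This is an elementary form of the link between the age and size-biased sampling in \cite{PY96}. The left side is bounded by $x^2$ and is a continuous function of $V_x(F)$, since the gaps shorter than $\vep$ contribute at most $\vep x$. Put
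\[
q(t)=E\int y^2M_t(dy)=2\int_0^1u\,EA^{(tu)}\,du\,.
\]
Each of (ii) and (iv) implies $q(t)\to1-\alpha$. The same is true in logarithmic density, because the logarithmic means of a bounded function are asymptotically unchanged by dilations. It remains to deduce $\rho_t\to\rho_*$ from $q(t)\to1-\alpha$.

Suppose that along some sequence $\rho_t\to\rho$ and $q(xt)\to1-\alpha$ for all rational $x>0$. Then \eqref{squares} gives $2\int_0^xEa_u(Z_\rho)\,du=(1-\alpha)x^2$. So $Eg_u(Z_\rho)=\alpha u$ for a.e.\ $u$, and
\begin{equation}\label{walpha}
w_\rho\equiv\alpha\,.
\end{equation}

\emph{Step 3: proof of (a).} Here \eqref{walpha} holds for all limit points. Let $c^*=\limsup h(t)$, and choose a sequence along which $(\rho_t,h(t))\to(\rho,c^*)$. By \eqref{bratio}, $h(ut)\to c^*u^\alpha\Phi(1/u)$ along it, and this limit cannot exceed $c^*$. So $\Phi(\lambda)\le\lambda^\alpha$ for all $\lambda$, with equality at $\lambda=1$. Therefore
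\[
\Phi'(1)/\Phi(1)=\alpha=w_\rho(1)\,.
\]
By Lemma~\ref{lemAge}, $\rho=\rho_*$. By Lemma~\ref{lemTheta}, $c^*=\theta\Gamma(1-\alpha)$, which is the smallest possible limit value of $h$. Thus $h(t)\to\theta\Gamma(1-\alpha)$, and the same lemma gives $\rho_t\to\rho_*$.

In this case $n(t)\sim\td(t)/\theta$, so \eqref{Poisson2} is \eqref{Poisson}. Conversely, \eqref{Poisson} implies (v) with $n(t)=\lfloor\td(t)/\theta\rfloor$. Indeed, by Karamata's theorem the steps below $\vep t$ contribute $O(\vep^{1-\alpha})$ in mean to $S_{n(t)}/t$.

\emph{Step 4: proof of (b).} Enumerate the positive rationals as $(x_j)$. The logarithmic means of $\sum_j2^{-j}|q(x_jt)-(1-\alpha)|$ tend to zero. So there is a set $G$ of logarithmic density one along which every limit point satisfies \eqref{walpha}.

Put $D(t)=\log b(et)-\log b(t)\ge0$. If $\rho_t\to\rho$ along a sequence, then by \eqref{bratio}
\begin{equation}\label{Dlim}
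D(t)\to\int_{1/e}^1\frac{\lambda\Phi'(\lambda)}{\Phi(\lambda)}\,\frac{d\lambda}{\lambda}\,.
\end{equation}
The limit is at most $1$ by concavity of $\Phi$, so $D$ is bounded. Along $G$ the limit is at most $\alpha$ by Lemma~\ref{lemAge}. Hence the logarithmic means of $(D-\alpha)_+$ tend to zero. On the other hand,
\[
\int_1^TD(t)\,\frac{dt}t\ge\log b(T)-\log b(e)\ge(\alpha-o(1))\log T
\]
by \eqref{growth}. It follows that $D(t)\to\alpha$ along some $G'\subseteq G$ of logarithmic density one. For a limit point along $G'$, \eqref{walpha} and \eqref{Dlim} force equality in Lemma~\ref{lemAge}. So $\rho_t\to\rho_*$ along $G'$.
\end{proof}

\begin{remark}
The condition $\theta=1$ in Theorem~\ref{thmB} is not necessary: the Pitman--Yor limit occurs with every extremal index (Example~\ref{ex1}). Part (b) of Theorem~\ref{thm3} fails for ordinary convergence, even under \eqref{RV} (Example~\ref{ex3}). Still, it identifies ordinary limits. If \eqref{mom} holds and $M_t$ converges, then the limit is $M^{(\alpha)}$ if and only if (v) holds along some sequence $t\to\infty$.
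\end{remark}

Finally we obtain both halves of the Dynkin--Lamperti theorem. Since regular variation is now a conclusion, we express ``extremal index one'' without it.

\begin{corollary}\label{cor}
Suppose that $\sup_x|P(Y_n^*\le x)-P(Y\le x)^n|\to0$. Then $A^{(t)}$ converges in distribution to a random variable $A$ with values in $(0,1)$ if and only if \eqref{RV} holds for some $\alpha\in(0,1)$. In that case $\alpha=1-EA$, and (i)--(v) of Theorem~\ref{thm3} hold.
\end{corollary}

\begin{proof}
Under \eqref{RV} we have $\theta=1$, so $\rho_t\to\rho_*$ by Lemma~\ref{lemTheta}.

Conversely, let $A^{(t)}\cid A$, put $\alpha=1-EA$, and let $\rho$ be a limit point. By (T1), $a_x(Z_\rho)\eind xA$ for all $x>0$. Hence $w_\rho\equiv\alpha$ and $P(x\in Z_\rho)=0$. So $Z_\rho$ is a.s.\ Lebesgue null, and therefore $\Lambda$--a.e.\ cluster is null.

Fix $x>0$ and put $p_t=P(Y>tx)$. For small $s_0>0$, \eqref{subseq} gives $P(Y^*_{\lfloor s_0b(t)\rfloor}\le tx)>1/2$ eventually along the sequence defining $\rho$. By the hypothesis, $b(t)p_t\le C$ along it for some $C$. For $n=\lfloor sb(t)\rfloor$,
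\[
P(\nu_x(R_n/t)\ge2)\le np_t-P(Y_n^*>tx)=np_t-1+(1-p_t)^n+o(1)\le C^2s^2+o(1)\,.
\]
The set $\{\nu_x\ge2\}$ is open, so $P(\nu_x(X_\rho(s))\ge2)\le C^2s^2$. As $s\downarrow0$, the left side is at least $s\Lambda(\nu_x\ge2)(1+o(1))$. Hence $\Lambda(\nu_x\ge2)=0$ for all $x$.

A null set with at most one gap is of the form $\{0,\ell\}$. So $\rho$ is simple, and $\rho=\rho_*$ by Lemma~\ref{lemAge}. Thus (v) holds, and the hypothesis turns it into $n(t)P(Y>tx)\to x^{-\alpha}$. This is regular variation with index $\alpha$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lemArray}]
Fix $\vep>0$ with $\rho(\ell=\vep)=0$, and call a set big if $\ell>\vep$. The measures $k_nP(K_{n,1}\in\cdot\,,\ \ell(K_{n,1})>\vep)$ converge to the restriction of $\Lambda$ to $\{\ell>\vep\}$. Consider the big sets among $K_{n,1},\dots,K_{n,j_n}$. Their number, their values and their indices divided by $k_n$ converge jointly to those of the Poisson points in $[0,s]\times\{\ell>\vep\}$.

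Given the big sets and their indices, the other sets are iid. The function $(1-e^{-\lambda\ell})/(1-e^{-\ell})$ extends continuously to $\ell=0$ with value $\lambda$. Therefore
\[
k_nE\big[1-e^{-\lambda\ell(K_{n,1})}\,\big|\,\ell(K_{n,1})\le\vep\big]\to\kappa\lambda+\int_{\{\ell\le\vep\}}(1-e^{-\lambda\ell})\,d\Lambda\,.
\]
So the total lengths of the runs of small sets converge, jointly with the big sets, to the increments of $\sigma$ between the big points.

Replace each run by a full interval of the same length, and do the same in $X_\rho(s)$. The modified sets converge in distribution, by the continuity of $\oplus$. The modification only fills gaps of length at most $\vep$, so it moves each set by at most $\vep$ in $d_H$. Letting $\vep\downarrow0$ proves the convergence to $X_\rho(s)$.

By \eqref{dH}, the mean distance between the infinite concatenation and that of the first $j_n$ sets is at most $e^{-s\rho(\K)}+o(1)$. The same bound holds for $Z_\rho$ and $X_\rho(s)$. Now let $s\to\infty$.
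\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBlock}]
We use Bernstein's blocks. Put $\vep_t=E(1-e^{-Y/t})\to0$ and $l_t=\lfloor\vep_t^{-1/2}\rfloor$. Each step changes $Ee^{-S_n/t}$ by at most $\vep_t$. Hence $Ee^{-S_{b(t)}/t}\to e^{-1}$.

Fix $j$. For any $r\ge1$, write $R_{jr}/t=B_1\oplus\dots\oplus B_j$, where $B_i$ is the scaled set of partial sums of the $i$th block of $r$ steps. Let $B_i'$ be obtained by omitting the last $\min(l_t,r)$ steps of that block. By \eqref{dH}, $Ed_H(B_i,B_i')\le l_t\vep_t\to0$. Let $\alpha_{\rm mix}$ denote the strong mixing coefficient. For continuous $f_i$ bounded by $1$, the covariance inequality of \cite{Ib} gives
\[
\Big|E\prod_{i\le j}f_i(B_i')-\prod_{i\le j}Ef_i(B_i')\Big|\le4j\,\alpha_{\rm mix}(l_t)\to0\,.
\]
Both estimates are uniform in $r$. Linear combinations of such products are dense in $C(\K^j)$, and $\oplus$ is continuous.

Let $\Delta_j(t)$ be the supremum over $r$ of the bounded Lipschitz distance between the law of $R_{jr}/t$ and the law of a concatenation of $j$ independent copies of $R_r/t$. Since $\K$ is compact, the preceding estimates show that $\Delta_j(t)\to0$ for each $j$. Choose integers $k_t\to\infty$ so slowly that
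\[
\max_{j\le k_t^2}\Delta_j(t)\to0\,,\qquad k_t\vep_t\to0\,,
\]
and put $r_t=\lfloor b(t)/k_t\rfloor$. By \eqref{blow}, $r_t\to\infty$, so $k_t\sim b(t)/r_t$.

As $0\le b(t)-k_tr_t<k_t$, we have $Ee^{-S_{k_tr_t}/t}\to e^{-1}$. Thus $(Ee^{-S_{r_t}/t})^{k_t}\to e^{-1}$. Equivalently, $k_tE(1-e^{-S_{r_t}/t})\to1$, that is, $\rho_t(\K)\to1$.

Suppose that $\rho_t\to\rho$ and $n_t/b(t)\to s$. Put $j=\lfloor n_t/r_t\rfloor\sim sk_t$. Then
\[
Ed_H(R_{n_t}/t,R_{jr_t}/t)\le E(1-e^{-S_{r_t}/t})\to0\,.
\]
Since $\Delta_j(t)\to0$, Lemma~\ref{lemArray} gives $R_{n_t}/t\cid X_\rho(s)$. Next, $Ed_H(R/t,R_{n_t}/t)\le Ee^{-S_{n_t}/t}\to e^{-s}$. Letting $s\to\infty$ gives $R/t\cid Z_\rho$. Finally,
\[
Ee^{-S_{\lfloor sb(t)\rfloor}/(ut)}\to e^{-s\Phi(1/u)}\qquad\text{for all }s,u>0\,,
\]
and \eqref{bratio} follows from the definition of $b(ut)$.
\end{proof}

The remaining constructions are regenerative. Take iid \emph{cycles}, that is, finite nonempty lists of steps, whose number of steps is aperiodic with finite mean $\bar n$. Write them one after another, with the first cycle chosen to make the sequence stationary. The list of remaining steps in the current cycle is an aperiodic positive Harris recurrent Markov chain, so the sequence is strongly mixing \cite[Section 3]{Bra}. The probability $P(Y>x)$ is the mean number of steps above $x$ in a cycle, divided by $\bar n$. The first cycle is a.s.\ finite and does not affect the limits.

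We shall use rare long repetitions of one value to change the marginal tail without changing the limit. This device is in the spirit of Smith's counterexample on the extremal index \cite{Sm}.

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
Fix $p\in(0,1)$ and a probability measure $\psi$ on $[1,\infty)$ with $\psi(x,\infty)\sim x^{-\alpha}\log^2x$. There are two kinds of cycle.

With probability $p$, take $W$ independent of $Q$ with $P(W>y)=y^{-\alpha}$, $y\ge1$, and put $j=\lceil\log W\rceil$. The steps are the successive gap lengths of $WQ^{(j)}$, where $Q^{(j)}=\{\lceil jx\rceil/j:x\in Q\}$. There are at most $j$ of them.

With probability $1-p$, the cycle consists of $\lceil e^U\rceil$ steps equal to $U$. Here $P(U\in du)=c_\psi\psi(du)/\lceil e^u\rceil$, and $c_\psi$ is the normalizing constant.

The number of steps has finite mean and equals one with positive probability. Moreover,
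\[
\bar nP(Y>x)=(1-p)c_\psi\psi(x,\infty)+O(x^{-\alpha}\log x)\,,
\]
so \eqref{RV} holds.

A cycle of the second kind has total length $U\lceil e^U\rceil$, which has finite moments of all orders below $1$. Hence $t^\alpha E(1-e^{-U\lceil e^U\rceil/t})\to0$. For the first kind and continuous $f$, dominated convergence gives
\[
t^\alpha E\big[f(WQ^{(j)}/t)(1-e^{-W/t})\big]
=\int_{1/t}^\infty Ef\big(yQ^{(\lceil\log(ty)\rceil)}\big)(1-e^{-y})\,\mu(dy)\to\int f\,d\rho_{\alpha,Q}\,.
\]
Lemma~\ref{lemArray}, applied to the cycles with $k=t^\alpha/p$, yields $R/t\cid Z_{\alpha,Q}$.
\end{proof}

\begin{example}[Any extremal index]\label{ex1}
In this construction take $Q=\{0,1\}$, so that $R/t\cid Z_\alpha$. The maximum of a cycle has tail asymptotic to $px^{-\alpha}$, and $n$ steps contain about $n/\bar n$ cycles. With $\psi$ as above the extremal index is therefore $0$. With $\psi(x,\infty)=x^{-\alpha}$ it is $p/(p+(1-p)c_\psi)$, which takes every value in $(0,1)$.
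\end{example}

\begin{example}[No limit]\label{ex2}
In the same construction, use the shape $\{0,1\}$ when $\lfloor\log\log W\rfloor$ is even and $\{0,\frac12,1\}$ when it is odd. Then \eqref{RV} still holds. Along $t=\exp(e^{k+1/2})$, with $k$ even or odd, $R/t$ converges to the two corresponding sets $Z_{\alpha,Q}$. By Proposition~\ref{propAge} and \eqref{squares}, neither $A^{(t)}$ nor $M_t$ converges.
\end{example}

\begin{example}[The exceptional set is needed]\label{ex3}
We construct a sequence which satisfies \eqref{RV} and (i) of Theorem~\ref{thm3}, but not (v). Put $u_k=2^{2^k}$. For $u\in[u_{k-1},u_k)$, $k\ge1$, let $N(u)=\lceil u_k^2/u\rceil$. A cycle consists of $N(U)$ repetitions of a value $U\ge2$ with density proportional to $u^{-2}/N(u)$. Say that it has order $k$ if $U\in[u_{k-1},u_k)$. This has probability $p_k\asymp2^ku_k^{-2}$, and the sum of the cycle then lies in $[u_k^2,2u_k^2]$.

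The resulting stationary sequence $(U_n)$ is strongly mixing, and $P(U_n>u)=2/u$ for $u\ge2$. Let $C_n=U_1+\dots+U_n$. With $\sigma_\alpha$ independent of $(U_n)$, define
\[
Y_n=\sigma_\alpha(C_n)-\sigma_\alpha(C_{n-1})\,.
\]
This sequence is distributed as $(U_n^{1/\alpha}\zeta_n)$, where the $\zeta_n$ are iid copies of $\sigma_\alpha(1)$ independent of $(U_n)$. So it is stationary and strongly mixing, and
\[
P(Y>x)=E\min\{1,2(\zeta_1/x)^\alpha\}\sim2\alpha x^{-\alpha}\log x\,.
\]

Since $N(u)\ge u$, the value of a cycle satisfies $P(U>x)=O(x^{-2})$. At most $t+1$ cycles begin below the level $t$. Hence $\{C_n/t:n\ge0\}\cup\{\infty\}\to[0,\infty]$ in probability. By the scaling property of $\sigma_\alpha$, it follows that $R/t\cid Z_\alpha$.

Let $i_1<i_2$ be the indices of the first two steps exceeding $t$. If (v) held, then by \eqref{Poisson2} the ratio $i_2/i_1$ would have a limit in distribution with values in $(1,\infty)$. Take $t=t_k=u_k^{2/\alpha}$. With probability bounded away from zero, the first cycle of order at least $k$ has order $k$ and is preceded by between $1/p_k$ and $2/p_k$ cycles. Given this, the preceding complete cycles contribute
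\[
O\Big(p_k^{-1}\sum_{j<k}2^j\Big)=O(t_k^\alpha)
\]
in mean to $C$. The cycle itself contributes between $t_k^\alpha$ and $2t_k^\alpha$, in increments of size $o(t_k^\alpha)$.

By scaling, with probability bounded away from zero, $\sigma_\alpha$ stays below $t_k$ before this cycle and has jumps larger than $t_k$ during two different steps of it. On that event $i_1\ge1/p_k$ and $i_2-i_1\le u_k^2/u_{k-1}+1=o(1/p_k)$. So $i_2/i_1=1+o(1)$ with probability bounded away from zero, and (v) fails.
\end{example}

\begin{thebibliography}{99}
\bibitem{B15} B. Basrak. Limits of renewal processes and Pitman-Yor distribution. \emph{Electron. Commun. Probab.} 20, no. 51, 2015.
\bibitem{BPS} B. Basrak, H. Planini\'c and P. Soulier. An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab. Theory Related Fields} 172:869--914, 2018.
\bibitem{Be} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
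\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bra} R. C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} 2:107--144, 2005.
\bibitem{Br} L. Breiman. On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10:323--331, 1965.
\bibitem{DH} R. A. Davis and T. Hsing. Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} 23:879--917, 1995.
\bibitem{Hsing} T. Hsing. On the characterization of certain point processes. \emph{Stochastic Process. Appl.} 26:297--316, 1987.
\bibitem{Ib} I. A. Ibragimov. Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} 7:349--382, 1962.
\bibitem{Kevei} P. Kevei. The Dynkin--Lamperti problem. arXiv:2611.37249, 2026.
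\bibitem{Ki} J. F. C. Kingman. An intrinsic description of local time. \emph{J. London Math. Soc.} (2) 6:725--731, 1973.
\bibitem{Mori} T. Mori. Limit distributions of two-dimensional point processes generated by strong-mixing sequences. \emph{Yokohama Math. J.} 25:155--168, 1977.
\bibitem{Pi99} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27:1870--1902, 1999.
\bibitem{PY92} J. Pitman and M. Yor. Arcsine laws and interval partitions derived from a stable subordinator. \emph{Proc. London Math. Soc.} (3) 65:326--356, 1992.
\bibitem{PY96} J. Pitman and M. Yor. Random discrete distributions derived from self-similar random sets. \emph{Electron. J. Probab.} 1, no. 4, 1996.
\bibitem{PY97} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25:855--900, 1997.
\bibitem{Sera} T. Sera. Functional limit theorem for occupation time processes of intermittent maps. \emph{Nonlinearity} 33, 2020. arXiv:1810.04571.
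\bibitem{Sm} R. L. Smith. A counterexample concerning the extremal index. \emph{Adv. in Appl. Probab.} 20:681--683, 1988.
\bibitem{TZ} M. Thaler and R. Zweim\"uller. Distributional limit theorems in infinite ergodic theory. \emph{Probab. Theory Related Fields} 135:15--52, 2006.
\bibitem{TK} M. Tyran-Kami\'nska. Convergence to L\'evy stable processes under some weak dependence conditions. \emph{Stochastic Process. Appl.} 120:1629--1650, 2010.
\end{thebibliography}

\end{document}
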